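\documentclass{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Planar multicuts with few terminals are unions of few dual shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{minimum multicut problem} asks for a lightest set of edges whose deletion disconnects prescribed pairs of terminals in an undirected graph. We give a short and elementary proof that it is polynomial-time solvable in planar graphs when the number $t$ of terminals is fixed. We show that, once ties are broken, the optimal solution is a union of fewer than $3t^2$ pieces, each of them an ordinary shortest path of the dual graph followed by one edge. The algorithm just tries all such unions. The proof needs only Euler's formula and linear algebra modulo~2.
\end{abstract}

\section{Introduction}\label{sectIntro}

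This paper deals with the exact computation of multicuts in undirected planar graphs. Its purpose is to give a simple proof of a known theorem.

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, let $w$ assign a nonnegative integer weight to each edge, and let $\mathcal{L}$ be a list of source-sink pairs $(s,s')$ with $s\neq s'$. The vertices occurring in $\mathcal{L}$ are the \emph{terminals}; we write $\mathcal{T}$ for their set and $t=|\mathcal{T}|$. A \emph{multicut} is a set $C\subseteq E$ such that no pair of $\mathcal{L}$ is connected in $G-C$, and \textsc{MinMC} is the problem of finding a multicut of minimum weight. In the \emph{minimum multi-cluster cut problem} (\textsc{MinMCC}), disjoint clusters $\mathcal{T}_1,\dots,\mathcal{T}_p\subseteq V$ are given instead, and any two vertices from different clusters must be disconnected.

\textsc{MinMC} is \textbf{NP}-hard in general graphs for $t=3$ \cite{DJPSY}, and in stars when $t$ is unbounded \cite{GVY}. For planar graphs and fixed $t$, Dahlhaus et al.\ \cite{DJPSY} solved in polynomial time the case where all terminals must be separated from each other. Even in that case, the degree of the polynomial has to grow with $t$ under the Exponential Time Hypothesis \cite{Marx}.

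Bentz \cite{Bentz} stated that planar \textsc{MinMCC} and \textsc{MinMC} are polynomial-time solvable for any fixed number of terminals, with an argument based on shortest homotopic cycles and disjoint trees. Colin de Verdi\`ere \cite{CdV} pointed out flaws in that argument and proved the theorem, with running time $t^{O(t)}n^{O(\sqrt t)}$ and an extension to surfaces. He cuts the surface open along shortest paths, bounds by a case analysis how often an optimal solution crosses them, enumerates the possible topologies of the solution, and computes shortest homotopic paths for each. He notes that he knows of no significantly simpler proof for the plane. The later exact algorithms of Focke et al.\ \cite{FHLM} build on his.

The work closest to ours comes from computational geometry. Kumar et al.\ \cite{KLSSX} find in polynomial time a smallest set of connected obstacles separating a fixed number of pairs of points in the plane. If the dual edges are taken as obstacles, this covers planar \textsc{MinMC} with unit weights. They label an auxiliary graph by parities of crossings with reference curves, and search it for a subgraph having an odd cycle for each pair, using the fact that an optimal one has few branching vertices.

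We also argue modulo~2 and count branching vertices. We then show, by a linear dependence argument, that no constraint of homotopy or parity has to be imposed on the paths at all: \emph{ordinary} shortest paths of the dual graph suffice (Lemma~\ref{lemShortcuts} and Corollary~\ref{corStruct}). As far as we know, this description of optimal multicuts is new. It makes reference curves, labels, covering spaces, crossing bounds and the enumeration of topologies unnecessary. The exponent of the resulting algorithm is $O(t^2)$, so the gain over \cite{CdV} and \cite{KLSSX} is in simplicity, and not in speed.

Several ingredients have precedents, although we prove them all here. Lemma~\ref{lemChains} is the usual Euler count, versions of which appear in \cite{Bentz,CdV}. Lemma~\ref{lemExchange} is an elementary form of the homological feasibility criterion of Cohen-Addad, Colin de Verdi\`ere and de Mesmay \cite[Section~3.2]{CCM}. Lemma~\ref{lemShortcuts} is in the spirit of Thomassen's three-path argument \cite{Thomassen}, with several shortcuts made at once. Trying all unions of a few shortest paths is how Erickson and Har-Peled \cite{EH} cut a surface optimally into a disk.

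Section~\ref{sectStart} normalizes the instance. Section~\ref{sectPrelim} recalls planar duality and splits the optimal solution into a few chains. Section~\ref{sectAlgo} splits each chain into a few shortest paths and derives the algorithm.

\section{Our starting point}\label{sectStart}

A \textsc{MinMCC} instance is a \textsc{MinMC} instance on the same graph: let $\mathcal{L}$ consist of all pairs of vertices taken from different clusters. Then $t\le\sum_i|\mathcal{T}_i|$. It is therefore enough to solve planar \textsc{MinMC} for fixed $t$.

The connected components of $G$ can be handled one at a time, ignoring the pairs that are already disconnected. So we assume that $G$ is connected and that $\mathcal{L}$ is not empty; in particular, $t\geq 2$.

To break ties, number the edges $e_1,\dots,e_m$ and replace $w(e_i)$ by $2^m w(e_i)+2^{i-1}$. The terms $2^{i-1}$ add up to less than $2^m$, so an optimal multicut for the new weights is optimal for the old ones. The size of the instance remains polynomial. From now on, \emph{all weights are positive and distinct edge sets have distinct weights}. We denote by $C$ the minimum multicut; it is not empty.

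\section{Preliminaries on duality and chains}\label{sectPrelim}

We write $A+B$ for the symmetric difference of two sets, so that the subsets of a finite set form a vector space over $\mathbb{F}_2$. For $X\subseteq V$, the \emph{cut} $\delta(X)$ is the set of edges of $G$ with exactly one endpoint in $X$. We have $\delta(V\setminus X)=\delta(X)$ and $\delta(X+Y)=\delta(X)+\delta(Y)$. Deleting a set of edges disconnects $s$ from $s'$ if and only if this set contains a cut $\delta(X)$ with $s\in X$ and $s'\notin X$. (For necessity, let $X$ be the component of $s$ after the deletion.)

A set $D$ of edges of a graph is \emph{even} if every vertex has even degree in $D$, a loop counting twice. We use the textbook formula for the dimension of the cycle space \cite[Section~1.9]{Diestel}: in a graph $H$ with $c$ connected components, loops and parallel edges being allowed, the even sets form a vector space of dimension
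\begin{equation}\label{eqDim}
|E(H)|-|V(H)|+c .
\end{equation}

Fix a planar embedding of $G$, with $f$ faces. The dual graph $G^*$ has one vertex per face and, for each $e\in E$, one edge joining the faces on the two sides of $e$. It is connected, and may have loops and parallel edges. We identify each edge with its dual, so that $G$ and $G^*$ have the same weighted edge set $E$. The following is classical.

\begin{lemma}\label{lemDual}
A subset of $E$ is a cut of $G$ if and only if it is even in $G^*$.
\end{lemma}
\begin{proof}
The boundary of a face is a closed walk of $G$, so it crosses any cut an even number of times. Hence every cut is even in $G^*$. Since $G$ is connected, it has $2^{n-1}$ cuts. By (\ref{eqDim}) and Euler's formula, $G^*$ has $2^{m-f+1}=2^{n-1}$ even sets, so all of them are cuts.\qed
\end{proof}

A \emph{trail} is a walk, possibly closed, with no repeated edge; we also regard it as a set of edges. A \emph{subtrail} consists of consecutive edges of a trail.

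\begin{lemma}\label{lemChains}
The set $C$ can be partitioned into at most $3t-5$ trails of $G^*$, called \emph{chains}, in such a way that every cut contained in $C$ is a union of chains.
\end{lemma}
\begin{proof}
By optimality, putting any edge of $C$ back into $G-C$ reconnects a pair of $\mathcal{L}$. So each edge of $C$ joins two different components of $G-C$, both containing a terminal. As $G$ is connected, each component of $G-C$ is incident to an edge of $C$, and thus there are at most $t$ components. If $\delta(X)\subseteq C$, then $X$ is a union of components. Hence $C$ contains at most $2^{t-1}$ cuts.

Let $H$ be the subgraph of $G^*$ formed by the edges of $C$ and their endpoints. Let $c\geq1$ be its number of components, and $d(v)$ the degree of $v$ in $H$. Lemma~\ref{lemDual} and (\ref{eqDim}) give
\[
|C|-|V(H)|+c\le t-1 .
\]
Each edge of $C$ lies in $\delta(X)$ for some component $X$ of $G-C$, and this cut is an even subset of $C$. So $d(v)\ge2$ for every vertex $v$ of $H$.

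Call $v$ a \emph{joint-vertex} if $d(v)\geq3$. A component of $H$ with no joint-vertex is a cycle, and we make it one closed chain, starting anywhere. We split the other components at their joint-vertices, obtaining chains whose ends are joint-vertices and whose inner vertices have degree~2. Since $d\le3(d-2)$ for $d\geq3$, the number of chains is at most
\begin{align*}
c+\frac12\sum_{v:\,d(v)\geq3}d(v)
&\le c+\frac32\sum_{v\in V(H)}\bigl(d(v)-2\bigr)=c+3\bigl(|C|-|V(H)|\bigr)\\
&\le 3t-3-2c\le 3t-5 .
\end{align*}
Finally, a cut contained in $C$ is even, so at each inner vertex of a chain it contains both edges of $H$ or neither. It therefore contains the whole chain or none of it.\qed
\end{proof}

\section{The algorithm and its proof}\label{sectAlgo}

\subsection{The structure of the optimal solution}

We first show that a chain cannot be improved by moving it across a set of non-terminal vertices. The result of the move may meet the rest of $C$ in any way.

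\begin{lemma}\label{lemExchange}
If $Q$ is a chain and $Y\subseteq V$ contains no terminal, then $w(Q)\le w\bigl(Q+\delta(Y)\bigr)$.
\end{lemma}
\begin{proof}
We claim that $C'=(C\setminus Q)\cup\bigl(Q+\delta(Y)\bigr)$ is a multicut. Let $(s,s')\in\mathcal{L}$, and take a cut $\delta(X)\subseteq C$ with $s\in X$ and $s'\notin X$. If $\delta(X)$ is disjoint from $Q$, then it is contained in $C'$. Otherwise $Q\subseteq\delta(X)$ by Lemma~\ref{lemChains}, and
\[
\delta(X+Y)=\bigl(\delta(X)\setminus Q\bigr)+\bigl(Q+\delta(Y)\bigr)\subseteq C' .
\]
Since $Y$ contains no terminal, $X+Y$ still contains $s$ and not $s'$. In both cases $C'$ disconnects $s$ from $s'$, which proves the claim. Therefore $w(C)\le w(C')\le w(C)-w(Q)+w\bigl(Q+\delta(Y)\bigr)$.\qed
\end{proof}

For two vertices $u,v$ of $G^*$, let $R(u,v)$ be the shortest path between them in $G^*$. It is unique by our choice of weights, and it has no edge if $u=v$. Every other trail from $u$ to $v$ is strictly heavier, and we call such a trail a \emph{detour}.

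Replacing one detour of a chain by a shortest path may put some terminals on the wrong side. The key point is that, if there are $t$ detours, then some of them can be replaced together so that these errors cancel.

\begin{lemma}\label{lemShortcuts}
No chain has $t$ pairwise edge-disjoint subtrails that are detours.
\end{lemma}
\begin{proof}
Suppose that a chain $Q$ has such subtrails $Q_1,\dots,Q_t$. Let $R_j$ be the shortest path between the ends of $Q_j$, so that $w(R_j)<w(Q_j)$. As $Q_j$ and $R_j$ have the same ends, $Q_j+R_j$ is even. By Lemma~\ref{lemDual}, $Q_j+R_j=\delta(Y_j)$ for some $Y_j\subseteq V$. Fix a terminal $r$. Replacing $Y_j$ by its complement if necessary, we may assume that $r\notin Y_j$.

The $t$ sets $Y_j\cap\mathcal{T}$ are subsets of $\mathcal{T}\setminus\{r\}$, which has only $t-1$ elements, so they are linearly dependent over $\mathbb{F}_2$. In other words, there is a nonempty $J\subseteq\{1,\dots,t\}$ such that $Y=\sum_{j\in J}Y_j$ contains no terminal. The $Q_j$ being disjoint subsets of $Q$, we have
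\[
Q+\delta(Y)=\Bigl(Q\setminus\bigcup_{j\in J}Q_j\Bigr)+\sum_{j\in J}R_j .
\]
This set has weight at most $w(Q)-\sum_{j\in J}\bigl(w(Q_j)-w(R_j)\bigr)<w(Q)$, contradicting Lemma~\ref{lemExchange}.\qed
\end{proof}

A \emph{piece} is an edge set of the form $R(u,v)\cup\{e\}$, where $u$ and $v$ are vertices of $G^*$, possibly equal, and $e$ is an edge of $G^*$ incident to $v$.

\begin{corollary}\label{corStruct}
The minimum multicut $C$ is a union of at most $t(3t-5)$ pieces.
\end{corollary}
\begin{proof}
Consider a chain. As long as what remains of it is a detour, remove the initial subtrail with fewest edges that is a detour. Without its last edge, this subtrail is a shortest path, so it is a piece. By Lemma~\ref{lemShortcuts}, at most $t-1$ pieces are removed. What is left is a shortest path, which either has no edge or is itself a piece. Thus each chain is a union of at most $t$ pieces, and there are at most $3t-5$ chains.\qed
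\end{proof}

\subsection{Algorithmic consequences}

After the normalization of Section~\ref{sectStart}, the algorithm has three steps.

\begin{enumerate}
\item Embed $G$, build $G^*$, and compute the shortest paths between all pairs of vertices of $G^*$.
\item For each union $F$ of at most $t(3t-5)$ pieces, test whether $F$ is a multicut, by computing the components of $G-F$.
\item Return the lightest set that passes the test.
\end{enumerate}

Only multicuts pass the test, and $C$ is among the sets tested by Corollary~\ref{corStruct}. So the algorithm returns $C$.

A piece is specified by the vertex $u$, the edge $e$ and an endpoint $v$ of $e$. Since $f=m-n+2\le m$, there are at most $2m^2$ pieces, and Step~2 examines at most $(2m^2)^{3t^2}$ unions. Step~1 and each test take polynomial time, the weights being written in binary. Hence planar \textsc{MinMC} is solved in polynomial time for every fixed $t$. As a \textsc{MinMCC} instance is a \textsc{MinMC} instance with $t\le\sum_i|\mathcal{T}_i|$, we have proved:

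\begin{theorem}
For every fixed bound on the total size of the clusters, \textsc{MinMCC} has a polynomial-time algorithm in edge-weighted planar graphs.
\end{theorem}

Since $t\le2|\mathcal{L}|$, the same algorithm gives:

\begin{corollary}
For every fixed number of source-sink pairs, \textsc{MinMC} has a polynomial-time algorithm in edge-weighted planar graphs.
\end{corollary}

\end{document}
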